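\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[plainpages=false]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{question}[thm]{Question}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Def}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cald}{\mathcal D}
\newcommand{\caly}{\mathcal Y}
\newcommand{\gt}{\mathfrak t}
\newcommand{\EH}{\mathrm{EH}}
\newcommand{\Var}{\operatorname{Var}}

\title{Yamabe Minimizers in Toric Sasakian Geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We settle a question of Legendre, Scarpa and T{\o}nnesen-Friedman by showing that a Sasakian structure of constant scalar curvature whose Reeb field minimizes the Einstein-Hilbert functional need not be an equivariant CR Yamabe minimizer. First we give simply connected toric examples, in every odd dimension greater than three, for which the Yamabe energy is an arbitrarily small fraction of the Sasakian energy. Next we show that on these manifolds no invariant CR structure has Yamabe energy close to the Sasakian value. Finally, we determine all limits of centrally symmetric Delzant polytopes that carry such a minimizing Sasakian structure.
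\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A theorem of Obata \cite{Oba71} implies that an Einstein metric on a compact manifold has the least normalized total scalar curvature in its conformal class. The same holds in CR geometry for a Sasaki-Einstein structure, by the work of Jerison and Lee \cite{JeLe88} on the sphere and its extension by Wang \cite{Wan15}. It cannot hold for all Sasakian structures of constant scalar curvature (CSC), because changing the Reeb field is a conformal change and may lower the energy. In this paper we ask whether that is the only way in which the energy can be lowered.

Let $(N,\cald)$ be a compact co-oriented contact manifold of dimension $2n+1$. Suppose that a torus $\T$ acts on it and that the cone $\gt^+$ of Reeb fields in the Lie algebra of $\T$ is nonempty. For a positive contact form $\eta$ and a strictly pseudoconvex CR structure $J$ on $\cald$, with Tanaka-Webster scalar curvature $\mathrm{Scal}(\eta,J)$, the {\it Einstein-Hilbert functional} is
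$$
\EH(\eta,J)=\frac{\int_N \mathrm{Scal}(\eta,J)\,\eta\wedge (d\eta)^n}{\bigl(\int_N\eta\wedge (d\eta)^n\bigr)^{n/(n+1)}} .
$$
All contact forms and CR structures will be $\T$-invariant. The {\it equivariant CR Yamabe energy} and the {\it equivariant CR Yamabe invariant} are
$$
\caly^\T(J)=\inf_\eta\EH(\eta,J),\qquad \caly^\T(N,\cald)=\sup_J\caly^\T(J).
$$

The forms whose Reeb field lies in $\gt^+$ are Sasakian. On them $\EH$ does not depend on $J$, and the resulting function on $\gt^+$ is critical at the Reeb field of any CSC structure \cite{BHLT17}. It attains a minimum \cite{BHL18}, denoted by $\EH_{\min}$. Thus
\begin{equation}\label{chain}
\caly^\T(J)\leq \caly^\T(N,\cald)\leq \EH_{\min}.
\end{equation}
Lahdili, Legendre and Scarpa \cite{LLS25} proposed these inequalities as an approach to the existence of CSC Sasaki metrics, and Legendre, Scarpa and T{\o}nnesen-Friedman \cite{LST26} developed the toric case $\dim\T=n+1$. We shall call a CSC Sasakian structure with Reeb field in $\gt^+$ {\it minimizing} if its energy is $\EH_{\min}$. We call it {\it strictly minimizing} if, moreover, its Reeb field spans the only ray of minima of $\EH$ in $\gt^+$ and the Hessian transverse to this ray is positive definite. We take up three questions about such structures.

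\subsection{Is a Minimizing CSC Structure a Yamabe Minimizer?}
The following is Question 1.9 of \cite{LST26}.

\begin{question}\label{LSTq}
Let $(\eta,J)$ be a minimizing CSC Sasakian structure. Does $\eta$ minimize $\EH(\cdot,J)$ among all $\T$-invariant contact forms? If so, is it the only minimizer?
\end{question}

The authors single out maximal tori, and toric manifolds in particular, as the case of main interest. They show by examples that the hypothesis $\EH(\eta,J)=\EH_{\min}$ cannot be dropped. The answer is affirmative for Sasaki-Einstein structures by the results quoted above, for nonpositive scalar curvature by H\"older's inequality, and in dimension three (Remark \ref{dim3}). We show that it is negative in all other dimensions.

\begin{thm}\label{main1}
Let $n\geq 2$, $k\geq 1$ and $\varepsilon>0$. There is a simply connected compact toric contact manifold $(N^{2n+1},\cald,\T)$ with a regular, strictly minimizing CSC Sasakian structure $(\eta,J)$ such that $\EH_{\min}>0$ and
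\begin{enumerate}
\item $\caly^\T(J)<\varepsilon\,\EH_{\min}$;
\item as a critical point of $\EH(\cdot,J)$ on the invariant contact forms, $\eta$ has Morse index at least $k$.
\end{enumerate}
\end{thm}

\subsection{Does the Yamabe Invariant Detect CSC Structures?}
Theorem \ref{main1} concerns a single CR structure, and one might still hope for equality in the second inequality of \eqref{chain}. When $\gt^+$ contains a regular Reeb field, this equality implies K-semistability \cite{LLS25}. Conversely, it holds whenever there is a minimizing CSC structure of nonpositive scalar curvature. Our second result shows that this converse fails for positive scalar curvature.

\begin{thm}\label{main2}
For each $n\geq 2$ there is a constant $\gamma_n>0$ such that the manifolds of Theorem \ref{main1} can be chosen to satisfy
$$
\caly^\T(N,\cald)\leq (1-\gamma_n)\,\EH_{\min}.
$$
\end{thm}

On a toric manifold the Reeb field of every invariant Sasakian structure lies in $\gt^+$. So we have

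\begin{cor}
In every odd dimension at least five there is a toric contact manifold which admits a strictly minimizing CSC structure, but on which no invariant CR structure has a Sasakian equivariant Yamabe minimizer.
\end{cor}

\subsection{Which Polytopes Carry a Minimizing CSC Structure?}
Both theorems come from a description of these polytopes up to closure. We say that a set or a measure in $\R^n$ is {\it symmetric} if it is invariant under $x\mapsto -x$, and we write $m(u)$ for $\int u\,dm$. By a {\it pair} $(P,\sigma)$ we mean a symmetric convex body $P$ together with a symmetric probability measure $\sigma$ on $\partial P$. Pairs are topologized by Hausdorff convergence of the bodies and weak convergence of the measures. We let $\mu_P$ be the uniform probability measure on $P$, and for a positive continuous function $f$ on $P$ we put
\begin{equation}\label{Idef}
I(f)=\frac{\sigma(f^{-n})}{\mu_P(f^{-n-1})^{n/(n+1)}} .
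\end{equation}

A {\it Delzant pair} is a symmetric Delzant polytope with rational vertices, together with its normalized lattice boundary measure. It determines a regular toric contact manifold with a contact form $\eta$; see Section \ref{toricsect}. We say that the pair is {\it strictly minimizing} if $(\eta,J)$ is a strictly minimizing CSC structure for some $J$.

\begin{thm}\label{closure}
Let $n\geq 2$. A pair $(P,\sigma)$ is a limit of strictly minimizing Delzant pairs if and only if
\begin{enumerate}
\item $\sigma(u)\geq\mu_P(u)$ for every continuous convex function $u$ on $P$;
\item $I(\ell)\geq 1$ for every affine function $\ell$ that is positive on $P$.
\end{enumerate}
\end{thm}

The idea of redistributing the lattice boundary measure by adding many facets goes back to Donaldson's unstable toric surfaces \cite{Don02}. Here it has to be done without losing either stability or the global minimality of the Reeb field. We apply Theorem \ref{closure} to a product measure on the cube, for which (1) and (2) can be checked one factor at a time. The first factor agrees with Lebesgue measure on a middle interval, and functions that vary only there have almost no Dirichlet energy for the approximating metrics.

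\section{Background}

For Sasakian geometry in general we refer to \cite{BG08}, and for toric K\"ahler metrics to \cite{Don02,Apo22}.

\subsection{Regular Toric Sasaki Manifolds}\label{toricsect}
Let $P\subset\R^n$ be a polytope with rational vertices. Its {\it lattice boundary measure} $d\lambda$ is $|v|^{-1}$ times Euclidean surface measure on the facet with primitive normal $v\in\Z^n$. We put
$$
\sigma_P=\frac{d\lambda}{\lambda(\partial P)},\qquad \bar s=\frac{2\lambda(\partial P)}{\mathrm{vol}(P)} .
$$

Suppose that $(P,\sigma_P)$ is a Delzant pair, and let $(X,\omega)$ be the toric symplectic manifold with moment map $x=(x_1,\dots,x_n)$ onto $P$. A positive multiple of $[\omega]$ is a primitive integral class. Let $\pi:N\to X$ be the Boothby-Wang circle bundle of this class, with an invariant contact form $\eta$ scaled so that $d\eta=\pi^*\omega$. Then $(N,\cald=\ker\eta)$ is a toric contact manifold and the Reeb field of $\eta$ is regular. Since $X$ is simply connected and the Euler class is primitive, $N$ is simply connected.

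The invariant contact forms are the forms $f^{-1}\eta$ with $f$ smooth and positive on $P$. The Reeb field of $f^{-1}\eta$ lies in $\gt^+$ exactly when $f$ is affine. Invariant CR structures $J$ on $\cald$ correspond to invariant K\"ahler metrics $g$ on $X$ compatible with $\omega$, and $(\eta,J)$ is CSC exactly when the scalar curvature $s_g$ is constant. We write $H^{ij}=g(dx_i,dx_j)$, a positive semidefinite matrix of smooth functions on $P$. Donaldson's integration by parts formula \cite{Don02} reads
\begin{equation}\label{ibp}
\int_P s_g\,u\,dx=2\int_{\partial P}u\,d\lambda-\int_P H^{ij}u_{ij}\,dx,\qquad u\in C^\infty(P).
\end{equation}
If $s_g$ is constant, then $s_g=\bar s$ and \eqref{ibp} becomes
\begin{equation}\label{ibpcsc}
\mu_P(H^{ij}u_{ij})=\bar s\,(\sigma_P-\mu_P)(u).
\end{equation}

\subsection{The Einstein-Hilbert Functional}
Up to a positive factor that is independent of $f$ and $J$, the functional is given by \cite[Section 1.1]{LST26}
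$$
\EH(f^{-1}\eta,J)=\frac{2\int_{\partial P}f^{-n}d\lambda+n\int_Pf^{-n-1}H^{ij}f_{ij}\,dx}{\bigl(\int_Pf^{-n-1}dx\bigr)^{n/(n+1)}} .
$$
In particular $E_0=\EH(\eta,J)$ is positive and independent of $J$, and
\begin{equation}\label{EHnorm}
\frac{\EH(f^{-1}\eta,J)}{E_0}=\frac{\sigma_P(f^{-n})+\frac{n}{\bar s}\,\mu_P(f^{-n-1}H^{ij}f_{ij})}{\mu_P(f^{-n-1})^{n/(n+1)}} .
\end{equation}

We shall never know $H$ explicitly, so we use test functions for which it can be eliminated. Functions of one variable are regarded as functions of $x_1$. For any pair $(P,\sigma)$ and smooth functions $f>0$ and $w$ of one variable, define
\begin{align}
K(f)&=\frac{\mu_P(f^{-n})+(\sigma-\mu_P)(\varphi)}{\mu_P(f^{-n-1})^{n/(n+1)}}, & \varphi''&=\frac{n(n+1)(f')^2}{f^{n+2}},\label{Kdef}\\
B(w)&=2(n+1)(\sigma-\mu_P)(\psi)-\Var_P(w), & \psi''&=(w')^2,\label{Bdef}
\end{align}
where $\Var_P(w)=\mu_P(w^2)-\mu_P(w)^2$. By symmetry $\sigma-\mu_P$ vanishes on affine functions, so the choice of $\varphi$ and $\psi$ does not matter. Note that $B$ is a quadratic form.

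\begin{lemma}\label{test}
Let $(P,\sigma_P)$ be a Delzant pair.
\begin{enumerate}
\item If $f$ is smooth, positive and concave on $P$, then $\EH(f^{-1}\eta,J)\leq E_0\,I(f)$ for every $J$, with equality if $f$ is affine.
\item If $(\eta,J)$ is CSC and $f>0$ and $w$ are smooth functions of $x_1$, then $\EH(f^{-1}\eta,J)=E_0\,K(f)$ and
$$
\EH\bigl((1+tw)^{-1}\eta,J\bigr)=E_0\Bigl(1+\frac{nt^2}{2}B(w)+O(t^3)\Bigr).
$$
\end{enumerate}
\end{lemma}

\begin{proof}
Item (1) is immediate from \eqref{EHnorm}. For (2), the function $u=f^{-n}-\varphi$ satisfies $u''=-nf^{-n-1}f''$. By \eqref{ibpcsc} the numerator in \eqref{EHnorm} is therefore
$$
\sigma_P(f^{-n})-(\sigma_P-\mu_P)(u)=\mu_P(f^{-n})+(\sigma_P-\mu_P)(\varphi).
$$
For $f=1+tw$ we may take $\varphi=n(n+1)t^2\psi+O(t^3)$, while Taylor expansion gives
$$
\frac{\mu_P(f^{-n})}{\mu_P(f^{-n-1})^{n/(n+1)}}=1-\frac{nt^2}{2}\Var_P(w)+O(t^3).
$$
This proves the last formula.
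\end{proof}

\subsection{Existence of CSC Metrics}
We call a function $u$ on $P$ {\it normalized} if it is continuous and convex and $u\geq u(0)=0$. We need the following case of the existence theorem for toric CSC metrics.

\begin{thm}[\cite{Don02,ZhZh08,ChCh21}]\label{exist}
Let $(P,\sigma_P)$ be a Delzant pair. Suppose that there is $\alpha>0$ with $\sigma_P(u)\geq(1+\alpha)\mu_P(u)$ for all normalized $u$. Then $(X,\omega)$ has a compatible invariant K\"ahler metric of constant scalar curvature.
\end{thm}

Indeed, Donaldson's stability functional is a positive multiple of $\sigma_P-\mu_P$. It vanishes on affine functions, and the hypothesis says that $(\sigma_P-\mu_P)(u)\geq\frac{\alpha}{1+\alpha}\sigma_P(u)$, which is uniform K-stability. This makes the K-energy proper modulo the complex torus \cite{Don02,ZhZh08}, and existence is then the theorem of Chen and Cheng \cite{ChCh21}. An exposition is given in \cite{Apo22}.

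\section{Limits of Delzant pairs}

In this section we prove Theorem \ref{closure}. Uniform forms of its two conditions persist in a limit provided that the boundary measures stay bounded below, and we approximate in three steps, each of which keeps such a bound.

\subsection{The Cone Measure}
Let $\tau_P$ be the image of $\mu_P$ under radial projection to $\partial P$. It depends continuously on $P$ and satisfies
\begin{equation}\label{polar}
\mu_P(u)=\int_0^1 nr^{n-1}\,\tau_P\bigl(u(r\,\cdot)\bigr)\,dr .
\end{equation}
On a facet at distance $d$ from the origin, $\tau_P$ has the constant density $d/(n\,\mathrm{vol}(P))$.

Up to scale, the positive affine functions on $P$ are $\ell_a=1+\langle a,x\rangle$ with $a$ in the interior of the polar body $P^\circ$. For a pair $(P,\sigma)$ we put $F(a)=I(\ell_a)$. This is a smooth even function with $F(0)=1$.

\begin{lemma}\label{cone}
For normalized $u$ we have $\tau_P(u)\geq(1+\frac1n)\mu_P(u)$. For $a$ in the interior of $P^\circ$ we have $\tau_P(\ell_a^{-n})=\mu_P(\ell_a^{-n-1})$.
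\end{lemma}

\begin{proof}
Both statements follow from \eqref{polar}. For the first we use $u(rx)\leq ru(x)$. For the second we use that $nr^{n-1}(1+rs)^{-n-1}$ is the derivative of $r^n(1+rs)^{-n}$ with respect to $r$.
\end{proof}

\begin{Def}\label{adm}
A pair $(P,\sigma)$ is {\bf admissible} if
\begin{enumerate}
\item[(a)] $\sigma\geq\delta\tau_P$ for some $\delta>0$;
\item[(b)] there is $\alpha>0$ with $\sigma(u)\geq(1+\alpha)\mu_P(u)$ for all normalized $u$;
\item[(c)] $F(a)>1$ for $a\neq0$, and the Hessian of $F$ at $0$ is positive definite.
\end{enumerate}
\end{Def}

By Theorem \ref{exist} and item (1) of Lemma \ref{test}, an admissible Delzant pair is strictly minimizing.

\begin{lemma}\label{mix}
If $(P,\sigma)$ satisfies the two conditions of Theorem \ref{closure}, then $(P,(1-\delta)\sigma+\delta\tau_P)$ is admissible for $0<\delta<1$.
\end{lemma}

\begin{proof}
Condition (a) is clear, and (b) holds with $\alpha=\delta/n$ by Lemma \ref{cone}. By the same lemma the function in (c) is
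$$
(1-\delta)F(a)+\delta\,\mu_P(\ell_a^{-n-1})^{1/(n+1)},
$$
where $F$ belongs to $(P,\sigma)$. We have $F\geq1=F(0)$, so the Hessian of $F$ at $0$ is nonnegative. The function $\mu_P(\ell_a^{-n-1})^{1/(n+1)}$ exceeds $1$ for $a\neq0$ by Jensen's inequality, and its Hessian at $0$ is the positive definite matrix $(n+2)\mu_P(x_ix_j)$.
\end{proof}

\subsection{Persistence of Admissibility}
We say that pairs $(P_m,\sigma_m)$ converge {\it tamely} to $(P,\sigma)$ if they converge and $\sigma_m\geq\delta\tau_{P_m}$ for some $\delta>0$ independent of $m$.

\begin{prop}\label{open}
If $(P_m,\sigma_m)$ converges tamely to an admissible pair $(P,\sigma)$, then $(P_m,\sigma_m)$ is admissible for all large $m$.
\end{prop}

\begin{proof}
Write $\mu_m$, $\tau_m$ and $F_m$ for the objects attached to $(P_m,\sigma_m)$. Condition (a) holds by assumption.

Let $\alpha$ be the constant in (b) for $(P,\sigma)$. If (b) fails for infinitely many $m$, then along a subsequence there are normalized functions $u_m$ on $P_m$ with
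$$
\mu_m(u_m)=1,\qquad \sigma_m(u_m)\leq 1+\alpha/2 .
$$
Then $\tau_m(u_m)\leq A$, where $A=(1+\alpha/2)/\delta$. Nonnegative convex functions with bounded integrals are locally uniformly bounded. So we may assume that $u_m$ converges to a convex function $u$ uniformly on compact subsets of the interior of $P$.

Fix $0<s<1$ and put $v_m(x)=u_m(sx)$ and $v(x)=u(sx)$. Then $v$ is normalized and $v_m\to v$ uniformly on a neighborhood of $P$. Since $v_m\leq u_m$ on $P_m$, we get $\sigma(v)\leq1+\alpha/2$. On the other hand, splitting the integral \eqref{polar} at $r=s$ gives
$$
1=\mu_m(u_m)\leq s^n\mu_m(v_m)+(1-s^n)\tau_m(u_m),
$$
and hence $\mu_P(v)\geq1-(1-s^n)A$. For $s$ close to $1$ this contradicts $\sigma(v)\geq(1+\alpha)\mu_P(v)$. This proves (b).

For (c), note that $F_m\to F$ in $C^2$ on compact subsets of the interior of $P^\circ$. So there is $\rho>0$ such that, for large $m$, the Hessian of $F_m$ is positive definite on the ball $|a|\leq\rho$. As $F_m$ is even, it follows that $F_m(a)>1$ for $0<|a|\leq\rho$.

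Suppose that along a subsequence $F_m(a_m)\leq1$ with $|a_m|\geq\rho$. We may assume that $a_m\to a\in P^\circ$, and then $a\neq0$. If $a$ is an interior point, we get $F(a)\leq1$, a contradiction. Otherwise $\ell_a$ is nonnegative on $P$ and vanishes at some $y\in\partial P$. Then $\ell_a(x)\leq|a|\,|x-y|$, and $P$ contains a truncated solid cone with vertex $y$, so $\mu_P(\ell_a^{-n-1})=\infty$. By Lemma \ref{cone} and Fatou's lemma,
$$
F_m(a_m)\geq\delta\,\mu_m(\ell_{a_m}^{-n-1})^{1/(n+1)}\longrightarrow\infty ,
$$
which is again a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{closure}}
Call a pair $(Q,\sigma)$ {\it polyhedral} if $Q$ is a polytope and $\sigma$ is absolutely continuous with respect to surface measure, with a positive constant density on each facet. Call it {\it rational} if $Q$ has rational vertices and $\sigma=\sigma_Q$.

\begin{lemma}\label{step1}
A pair $(P,\sigma)$ with $\sigma\geq\delta\tau_P$ for some $\delta>0$ is a tame limit of polyhedral pairs.
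\end{lemma}

\begin{proof}
Take $\delta<1$ and write $\sigma=\delta\tau_P+(1-\delta)\sigma'$ with $\sigma'$ a symmetric probability measure. There are symmetric polytopes $Q_m\to P$ whose largest facet diameter tends to zero. Indeed, $P$ is a limit of strictly convex symmetric bodies. Polytopes converging to a strictly convex body have this property, since otherwise its boundary would contain a segment.

Push $\sigma'$ radially to $\partial Q_m$ and share the mass at each point equally among the facets containing that point. Spread the total mass received by each facet uniformly over it, and call the result $\sigma_m'$. This measure is symmetric. No mass has been moved by more than $o(1)$, so $\sigma_m'\to\sigma'$. The pairs $(Q_m,\delta\tau_{Q_m}+(1-\delta)\sigma_m')$ are as required.
\end{proof}

\begin{lemma}\label{step2}
If $n\geq2$, a polyhedral pair $(Q,\sigma)$ is a tame limit of rational pairs.
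\end{lemma}

\begin{proof}
We first note that for every nonzero $z\in\R^n$ there are primitive vectors $v_m\in\Z^n$ with $v_m/m\to z$. Say $z_1\neq0$. By the prime number theorem there are primes $q_m$ with $q_m/m\to|z_1|$. Take $\mathrm{sign}(z_1)\,q_m$ as the first coordinate of $v_m$. As the second take an integer within distance $1$ of $mz_2$ that is not divisible by $q_m$, and round the remaining coordinates of $mz$.

Now write $Q=\{x\mid\langle z^j,x\rangle\leq b^j,\ j=1,\dots,d\}$ with one inequality for each facet, scaled so that $\sigma$ has density $|z^j|^{-1}$ on the $j$th facet. Choose primitive vectors $v^j_m$ with $v^j_m/m\to z^j$ and rational numbers $b^j_m\to b^j$. For opposite facets we take opposite vectors and equal numbers. Then
$$
Q_m=\{x\mid\langle v^j_m,x\rangle\leq m\,b^j_m,\ j=1,\dots,d\}
$$
is, for large $m$, a symmetric polytope with rational vertices, and $Q_m\to Q$.

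A relative interior point of a facet of $Q$ satisfies all the other inequalities strictly. Hence the $j$th facet of $Q_m$ converges to the $j$th facet of $Q$, and their surface measures converge weakly. On that facet $m\,d\lambda$ has density $m/|v^j_m|$, which tends to $|z^j|^{-1}$. So $\sigma_{Q_m}\to\sigma$. The densities of $\sigma_{Q_m}$ are bounded away from zero and those of $\tau_{Q_m}$ are bounded above, so the convergence is tame.
\end{proof}

\begin{lemma}\label{step3}
A rational pair $(Q,\sigma_Q)$ is a tame limit of Delzant pairs.
\end{lemma}

\begin{proof}
The normal fan of $Q$ has a symmetric smooth projective refinement $\Sigma$. To see this, recall the usual resolution by star subdivisions, each of which preserves projectivity \cite[Section 11.1]{CLS11}. One first subdivides at all the existing rays to make the fan simplicial. Then, as long as there is a singular cone, one takes a cone of largest multiplicity and subdivides at a primitive vector $v$ in its half-open fundamental parallelepiped. This replaces every maximal cone containing $v$ by cones of smaller multiplicity. No cone contains both $v$ and $-v$, so the subdivisions at $v$ and $-v$ commute. We may therefore perform all subdivisions in opposite pairs.

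Let $R'$ be a lattice polytope with normal fan $\Sigma$. The symmetric polytope $R=R'+(-R')$ has the same normal fan, and so does $Q_m=Q+\frac1mR$. Thus $(Q_m,\sigma_{Q_m})$ is a Delzant pair. The facet of $Q_m$ with normal $v$ converges to the face of $Q$ with normal $v$. Its surface measure converges to that of this face if the face is a facet, and to zero otherwise. Hence $\sigma_{Q_m}\to\sigma_Q$. The normals do not depend on $m$, so the densities of $\sigma_{Q_m}$ are bounded away from zero and the convergence is tame.
\end{proof}

\begin{proof}[Proof of Theorem \ref{closure}]
Suppose that $(P,\sigma)$ satisfies (1) and (2), and let $\mathcal U$ be an open neighborhood of it. By Lemma \ref{mix}, $\mathcal U$ contains an admissible pair. We apply Lemmas \ref{step1}, \ref{step2} and \ref{step3} in turn, each followed by Proposition \ref{open}. We find in $\mathcal U$ an admissible polyhedral pair, then an admissible rational pair, and finally an admissible Delzant pair. The last one is strictly minimizing.

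Conversely, a strictly minimizing Delzant pair satisfies (2) by Lemma \ref{test}. By \eqref{ibpcsc} it satisfies (1) for all smooth convex functions on $\R^n$. Both inequalities pass to the limit. Since every continuous convex function on $P$ is a uniform limit of restrictions of such functions, the result follows.
\end{proof}

\section{A product measure on the cube}

We now construct the pair to which Theorem \ref{closure} will be applied. Throughout, $n\geq2$ and $p=(n+1)/n$. Condition (2) of that theorem can then be written as $\|\ell^{-n}\|_{L^p(\mu_P)}\leq\sigma(\ell^{-n})$.

\subsection{The One-Dimensional Factor}
Let $\mu=\frac12dx$ on $[-1,1]$, and put
$$
c=\frac1{10},\qquad h=1-c,\qquad \kappa=\frac{2}{(n+1)h^3}.
$$
Since $3h^3>2$, we have $0<\kappa<1$. Hence
$$
\nu=\mu-\kappa\,\mu|_{\{c\leq|x|\leq1\}}+\frac{\kappa h}{4}\bigl(\delta_{-1}+\delta_{-c}+\delta_c+\delta_1\bigr)
$$
is a symmetric probability measure on $[-1,1]$. Integrating by parts twice on $[c,1]$ and on $[-1,-c]$, we find for smooth $u$ that
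\begin{equation}\label{theta}
(\nu-\mu)(u)=\mu(\Theta u''),\qquad \Theta(x)=\frac\kappa2\,\max(|x|-c,0)\,(1-|x|).
\end{equation}
The function $\Theta$ is even and nonnegative, it vanishes on $[-c,c]$, and
\begin{equation}\label{mass}
\mu(\Theta)=\frac{\kappa h^3}{12}=\frac1{6(n+1)} .
\end{equation}
Let $\beta=\frac12(\delta_{-1}+\delta_1)$. For every continuous convex function $u$ we have
\begin{equation}\label{order}
\mu(u)\leq\nu(u)\leq\beta(u).
\end{equation}
The first inequality follows from \eqref{theta}, and the second holds because $u$ lies below its chord.

\begin{lemma}\label{affine}
If $\ell$ is affine and positive on $[-1,1]$, then $\|\ell^{-n}\|_{L^p(\mu)}\leq\nu(\ell^{-n})$.
\end{lemma}

\begin{proof}
We use the sharp Sobolev inequality on the unit sphere $S^2$, due to Bidaut-V\'eron and V\'eron \cite{BVV91} and to Beckner \cite{Bec93}. With respect to normalized area it states that
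$$
\|w\|_q^2\leq\|w\|_2^2+\frac{q-2}{2}\,\|\nabla w\|_2^2,\qquad 2<q<\infty .
$$
The height function $x$ on $S^2$ has distribution $\mu$, and $|\nabla x|^2=1-x^2$. Take $q=2p$, $w=\ell(x)^{-n/2}$ and $u=w^2=\ell^{-n}$. Then $(q-2)/2=1/n$ and $(w')^2=\frac{n}{4(n+1)}u''$, so
$$
\|u\|_{L^p(\mu)}\leq\mu(u)+\mu(\Theta_*u''),\qquad \Theta_*(x)=\frac{1-x^2}{4(n+1)} .
$$

By \eqref{theta} it remains to show that $\mu((\Theta-\Theta_*)u'')\geq0$. The even function $\Theta-\Theta_*$ has mean zero by \eqref{mass}. On $[0,1)$ the ratio $\Theta/\Theta_*$ is a positive multiple of $\max(x-c,0)/(1+x)$, which is nondecreasing. So there is $x_0\in(0,1)$ with $\Theta\leq\Theta_*$ on $[0,x_0]$ and $\Theta\geq\Theta_*$ on $[x_0,1]$.

Now $u''$ is a nonnegative multiple of $\ell^{-n-2}$ and is therefore convex. Hence $v(x)=u''(x)+u''(-x)$ is nondecreasing on $[0,1]$, and
$$
\mu\bigl((\Theta-\Theta_*)u''\bigr)=\frac12\int_0^1(\Theta-\Theta_*)\bigl(v-v(x_0)\bigr)\,dx\geq0 .
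$$
\end{proof}

The constant $\kappa$ was chosen so that this inequality is sharp to second order at $\ell=1$. Since bending inside $(-c,c)$ costs nothing to first order, the inequality fails for some concave function.

\begin{lemma}\label{concave}
There is a smooth concave function $f$ on $\R$, positive on $[-1,1]$, with $\nu(f^{-n})<\|f^{-n}\|_{L^p(\mu)}$.
\end{lemma}

\begin{proof}
Let $G$ be a smooth function with $G''$ supported in $[-c,c]$. By \eqref{theta} we have $\nu(G)=\mu(G)$ and $(\nu-\mu)(G^2)=2\mu(\Theta\,(G')^2)$. For $f=1-tG$, Taylor expansion gives
\begin{align*}
\log\nu(f^{-n})&=nt\,\mu(G)+\frac{nt^2}2\bigl[(n+1)\nu(G^2)-n\mu(G)^2\bigr]+O(t^3),\\
\log\|f^{-n}\|_{L^p(\mu)}&=nt\,\mu(G)+\frac{nt^2}2\bigl[(n+2)\mu(G^2)-(n+1)\mu(G)^2\bigr]+O(t^3).
\end{align*}
The difference is $\frac n2t^2S(G)+O(t^3)$, where, by \eqref{mass},
\begin{align*}
S(G)&=(n+1)(\nu-\mu)(G^2)-\mu(G^2)+\mu(G)^2\\
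&=\frac{G'(-1)^2+G'(1)^2}{6}-\mu(G^2)+\mu(G)^2 .
\end{align*}
In particular $S(x)=\frac13-\frac13=0$.

Let $G_0$ be a smooth convex function with $G_0'=0$ on $(-\infty,0]$ and $G_0'=1$ on $[c,\infty)$. For $b\in\R$ we have
$$
S(G_0+bx)=S(G_0)+2b\Bigl(\frac16-\mu(xG_0)\Bigr).
$$
Integration by parts gives
$$
\mu(xG_0)=\frac14\int_0^1(1-x^2)\,G_0'\,dx<\frac14\int_0^1(1-x^2)\,dx=\frac16 .
$$
So $S(G_0+bx)<0$ when $b$ is sufficiently negative. For such $b$ and small $t>0$, the function $f=1-t(G_0+bx)$ has the required properties.
\end{proof}

\subsection{The Product}
Let $C=[-1,1]^n$, so that $\mu_C=\mu\otimes\cdots\otimes\mu$, and put
$$
\sigma_0=\nu\otimes\beta\otimes\cdots\otimes\beta .
$$
There is at least one factor $\beta$ because $n\geq2$. Hence $\sigma_0$ is carried by $\partial C$, and $(C,\sigma_0)$ is a pair.

\begin{prop}\label{product}
The pair $(C,\sigma_0)$ satisfies both conditions of Theorem \ref{closure}.
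\end{prop}

\begin{proof}
A convex function is convex in each variable separately. So condition (1) follows by applying \eqref{order} to one factor after another.

For (2), let $u=\ell^{-n}$ and write $x=(x_1,x')$. Lemma \ref{affine} in the variable $x_1$, followed by Minkowski's integral inequality, gives
$$
\|u\|_{L^p(\mu_C)}\leq\Bigl\|\int u(x_1,\cdot)\,d\nu(x_1)\Bigr\|_{L^p}\leq\int\|u(x_1,\cdot)\|_{L^p}\,d\nu(x_1),
$$
where the last two norms are taken in the variables $x'$. By \eqref{order}, Lemma \ref{affine} remains true with $\beta$ in place of $\nu$. Repeating the argument in $x_2,\dots,x_n$, we obtain $\|u\|_{L^p(\mu_C)}\leq\sigma_0(u)$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main1} and \ref{main2}]
We first evaluate the functionals \eqref{Idef}, \eqref{Kdef} and \eqref{Bdef} for the pair $(C,\sigma_0)$. On functions of $x_1$ the measures $\sigma_0$ and $\mu_C$ reduce to $\nu$ and $\mu$.

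Let $f_1$ be the concave function of Lemma \ref{concave}. Then $I(f_1)=1-2\gamma_n$ for a number $\gamma_n>0$ that depends only on $n$.

Next let $f_2$ be a smooth positive function on $\R$ with $f_2'$ supported in $(-c,c)$. The function $\varphi$ in \eqref{Kdef} satisfies $\Theta\varphi''=0$, so by \eqref{theta}
$$
K(f_2)=\frac{\|f_2^{-n}\|_{L^1(\mu)}}{\|f_2^{-n}\|_{L^p(\mu)}} .
$$
A nonzero bump function $\chi\geq0$ supported in $[-r,r]$, with $r<c$, satisfies $\|\chi\|_{L^1(\mu)}\leq r^{1/(n+1)}\|\chi\|_{L^p(\mu)}$ by H\"older's inequality. Taking $r$ small, and then $f_2^{-n}=\chi+r'$ with $r'>0$ small, we get $K(f_2)<\varepsilon$.

Finally, let $W$ be a $k$-dimensional space of smooth functions supported in $(-c,c)$. For $w\in W$ equation \eqref{theta} gives $B(w)=-\Var_C(w)$. So $B$ is negative definite on $W$.

The numbers $I(f_1)$ and $K(f_2)$, and the quadratic form $B|_W$, depend continuously on the pair near $(C,\sigma_0)$. By Proposition \ref{product} and Theorem \ref{closure} there is therefore a strictly minimizing Delzant pair $(P,\sigma_P)$ such that $f_1>0$ on $P$ and
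$$
I(f_1)<1-\gamma_n,\qquad K(f_2)<\varepsilon,\qquad B|_W\ \text{is negative definite}.
$$

Let $(N,\cald,\T)$ be its simply connected toric contact manifold, and $(\eta,J)$ its regular, strictly minimizing CSC structure. Then $\EH_{\min}=E_0>0$. By item (2) of Lemma \ref{test},
$$
\caly^\T(J)\leq E_0\,K(f_2)<\varepsilon\,\EH_{\min},
$$
and the Hessian of $f\mapsto\EH(f^{-1}\eta,J)$ at $f=1$ is negative definite on $W$. This proves Theorem \ref{main1}. By item (1) of the same lemma, every invariant CR structure $J'$ on $\cald$ satisfies
$$
\caly^\T(J')\leq E_0\,I(f_1)<(1-\gamma_n)\,\EH_{\min},
$$
which proves Theorem \ref{main2}.
\end{proof}

\begin{rem}\label{dim3}
The restriction $n\geq2$ is necessary. A compact Sasaki $3$-manifold of positive constant transverse curvature is, after rescaling the contact form, a finite quotient of the standard sphere \cite{BG08}. An invariant Yamabe minimizer exists (see \cite[Section 1.2]{LST26}), and it lifts to a solution of the CR Yamabe equation on $S^3$ that is invariant under the Hopf action. By the classification in \cite{JeLe88} this solution is constant. So Question \ref{LSTq} has an affirmative answer in dimension three.
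\end{rem}

\begin{rem}
The proof does not control the number of facets of $P$, or equivalently the second Betti number of $N$. In particular, we do not know whether the conclusion of Theorem \ref{main2} can occur on an $S^3$-bundle over $S^2$.
\end{rem}

\end{document}
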